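\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\newtheorem{ques}[prop]{Question}
\newenvironment{pf}{\par{\em Proof.} }{\hfill$\Box$\medskip\par}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cT}{{\cal T}}
\newcommand{\ex}{{\bf e}}
\newcommand{\ap}[1]{[\![#1]\!]}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Conv}{Conv}

\title{Mirror Duality for Calabi-Yau Complete Intersections in Toric Varieties without the Nef Condition}
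\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the duality of nef-partitions to all partitions of the toric boundary of a complete toric variety into Cartier divisors. The dual object is a fan with integer multiplicities, and the duality remains an involution. We prove that it reproduces the mirror equations of Batyrev and van Straten, and that dual complete intersections of dimension $n$ have the same elliptic genus up to the sign $(-1)^n$.
\end{abstract}

\section{Introduction}

\noindent
Most known mirror pairs of Calabi-Yau manifolds come from toric geometry. Divide the ray generators of a smooth complete fan into $r$ sets $E_1,\dots,E_r$, and let $D_1,\dots,D_r$ be the corresponding sums of toric divisors. A complete intersection of divisors in these classes has $c_1=0$. The recipe of Batyrev and van Straten \cite{BvS} describes its mirror by the equations
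\begin{equation}\label{bvs}
1=\sum_{e\in E_i}c_e\,\zeta^e,\qquad i=1,\dots,r,
\end{equation}
in an algebraic torus. Borisov \cite{Bo}, generalizing Batyrev \cite{Ba}, showed that for nef $D_i$ these equations belong to a partition on a second toric variety, and that passing to it is an involution. Such pairs have mirror stringy Hodge numbers \cite{BB1}. For hypersurfaces, they have mirror elliptic genera by Borisov and Libgober \cite{BL1}.

The equations (\ref{bvs}) make sense for every partition, but Borisov's involution depends on convexity. Divisors which are not nef do produce Calabi-Yau manifolds, for instance the generalized complete intersections of \cite{AAGGL}. For hypersurfaces, Berglund and H\"ubsch \cite{BH,Hu} proposed a ``transpolar'' operation on non-convex and self-crossing polytopes, and tested it on examples. In the plane, a duality of this kind was found by Poonen and Rodriguez-Villegas \cite{PRV}. Kanazawa \cite{Ka} treats certain generalized complete intersections by flopping them to a nef model. The extension of Borisov's duality in \cite{ACG} weakens the Cartier condition and keeps convexity.

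Here we remove convexity in every dimension and codimension. We allow the cones of a fan to have multiplicities of either sign, as in the multi-fans of Hattori and Masuda \cite{HM1}. Theorem \ref{duality} gives an involution on partitioned multi-fans, which is Borisov's in the nef case (Proposition \ref{nef}). Theorem \ref{monomials} shows that the equivariant Euler characteristics of the dual divisors consist exactly of the monomials in (\ref{bvs}). Theorem \ref{elliptic} shows that the involution multiplies the elliptic genus by $(-1)^n$. The main observation is that Borisov's duality is a case of Dowker's theorem on the homology of a relation \cite{Do}. It uses the equations $\langle x,y\rangle=0$ and does not need the inequalities $\langle x,y\rangle\geq0$.

These results fall short of full mirror symmetry. The dual of a fan is in general not the fan of a variety, and we prove nothing about individual Hodge numbers or curve counts.

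\section{Basic notions}

\noindent
Let $M$ and $N$ be dual lattices of rank $d\geq2$ with dual orientations. Fix $1\leq r\leq d$, and put $n=d-r$ and $\ell=d+r$. As in \cite{BB2}, we use the dual lattices
\[ \Mb=M\oplus\Z a_1\oplus\dots\oplus\Z a_r,\qquad \Nb=N\oplus\Z b_1\oplus\dots\oplus\Z b_r \]
of rank $\ell$, where $\langle a_i,b_j\rangle=\delta_{ij}$. They are oriented in the order written. Put $a=\sum a_i$ and $b=\sum b_i$, and let
\[ A=\{x\in\Mb\mid\langle x,b\rangle=1\},\qquad B=\{y\in\Nb\mid\langle a,y\rangle=1\} \]
be the sets of vectors {\em of degree one}. They contain $A_0=\bigcup_i(M+a_i)$ and $B_0=\bigcup_i(N+b_i)$. We think of $e+a_i$ as the vector $e$ with colour $i$. Everything said below about $M$ applies equally to $N$. Homology has integer coefficients.

\begin{dfn}
{\rm Let $\Sigma$ be a complete fan in $M_\R$, and $E$ the set of its primitive ray generators. A disjoint decomposition $E=E_1\cup\dots\cup E_r$ is a {\em Cartier partition} if there are integral $\Sigma$-piecewise linear functions $\varphi_1,\dots,\varphi_r$ such that $\varphi_i$ is $1$ on $E_i$ and $0$ on $E\setminus E_i$.}
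\end{dfn}

\begin{rem}
{\rm For a smooth fan every partition is Cartier. A nef-partition in the sense of \cite{Bo} is a Cartier partition of the fan $\Sigma[\Delta]$ over the faces of a reflexive polytope $\Delta$, with all $\varphi_i$ convex.}
\end{rem}

\begin{dfn}
{\rm For $A'\subset A$ and $B'\subset B$, let $\cD(A',B')$ be the simplicial complex whose simplices are the nonempty finite subsets of $A'$ orthogonal to some element of $B'$. A {\em reflexive cycle} in $\Mb$ is an element of $H_{\ell-2}(\cD(A,B))$.}
\end{dfn}

\begin{dfn}
{\rm For $A'\subset A_0$ and $B'\subset B_0$ put
\[ \cK(A',B')=\bigcap_{i=1}^r\cD\bigl(A',\,B'\cap(N+b_i)\bigr). \]
Write $\cK_M=\cK(A_0,B_0)$ and $\cK_N=\cK(B_0,A_0)$. A {\em partitioned multi-fan} in $M$ is an element of $H_{d-1}(\cK_M)$.}
\end{dfn}

We have $\langle e+a_j,u+b_i\rangle=\langle e,u\rangle+\delta_{ij}$. So a set of coloured vectors is a simplex of $\cK_M$ exactly when, for each $i$, some integral linear function is $1$ on its vectors of colour $i$ and $0$ on the others. A partitioned multi-fan is therefore represented by a cycle
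\begin{equation}\label{cycle}
z=\sum_\sigma n_\sigma\,[\bar e_1,\dots,\bar e_d]
\end{equation}
of oriented cones $\sigma$ whose coloured generators $\bar e_j$ satisfy the Cartier condition. We write $e_j\in M$ for the vector underlying $\bar e_j$. The cones may overlap or be degenerate.

\begin{dfn}
{\rm Let $\Sigma$ have a Cartier partition, and put $\varphi=\sum\varphi_i$. For a lattice point $e$ with $\varphi(e)=1$ put
\begin{equation}\label{lift}
\bar e=e+\sum_i\varphi_i(e)\,a_i\in A_0 .
\end{equation}
The cones of $\Sigma$ divide the sphere $\{\varphi=1\}$ into lattice polytopes. Choose a lattice triangulation refining this division. The map $e\mapsto\bar e$ is a simplicial map from the sphere to $\cK_M$. The image of the fundamental class is denoted by $[\Sigma]$.}
\end{dfn}

\begin{rem}
{\rm The class $[\Sigma]$ does not depend on the triangulation. Indeed, each polytope is always mapped into the simplex of $\cK_M$ spanned by all its lattice points, so any two of the maps are homotopic. In particular, crepant subdivisions of $\Sigma$ do not change $[\Sigma]$.}
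\end{rem}

\begin{dfn}
{\rm A {\em filling} of a reflexive cycle $c$ is a finite sum $\sum n_v[v]$ of oriented simplices $v=(v_1,\dots,v_\ell)$, $v_j\in A$, whose boundary lies in $\cD(A,B)$ and represents $c$. Fillings exist because the full simplex on $A$ is acyclic.}
\end{dfn}

\section{The duality of partitioned multi-fans}

For $A'\subset A$ and $B'\subset B$, let $\cP(A',B')$ be the set of pairs $(S,T)$ of mutually orthogonal nonempty finite sets $S\subset A'$, $T\subset B'$, ordered by inclusion. We identify a complex with its poset of faces, and a poset with its order complex.

\begin{prop}[Dowker \cite{Do}]\label{dowker}
The projections $p_1$ and $p_2$ from $\cP(A',B')$ to $\cD(A',B')$ and $\cD(B',A')$ are homotopy equivalences.
\end{prop}

\begin{pf}
By Quillen's fibre lemma \cite[Prop.~1.6]{Qu}, it suffices to show that the poset $\{(S',T)\mid S'\supset S\}$ is contractible for each simplex $S$. The monotone map $(S',T)\mapsto(S,T)$ is at most the identity. So it is a deformation retraction onto the poset of nonempty finite subsets of the nonempty set $S^\perp\cap B'$, which is contractible.
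\end{pf}

On $H_{\ell-2}$ put
\[ \delta=(-1)^{\ell-1}\,p_{2*}\,p_{1*}^{-1}. \]
This isomorphism commutes with enlarging $A'$ and $B'$. Its inverse is given by the same formula with the two sides exchanged. In particular, $\delta$ is a duality between reflexive cycles in $\Mb$ and in $\Nb$.

\begin{prop}\label{susp}
Let $A'\subset A_0$ contain all $a_i$, and let $B'\subset B_0$ contain all $b_i$. Then
\[ Jz=\partial\bigl(z*[a_1,\dots,a_r]\bigr), \]
where $*$ is the join, defines an isomorphism
\[ J:H_{d-1}(\cK(A',B'))\rightarrow H_{\ell-2}(\cD(A',B')). \]
\end{prop}

\begin{pf}
Put $\cD_i=\cD(A',B'\cap(N+b_i))$. The union of these complexes is $\cD=\cD(A',B')$ and their intersection is $\cK=\cK(A',B')$. The pairing of $a_j$ with any element of $N+b_i$ is $\delta_{ij}$. Hence no $a_j$ is a vertex of $\cK$, and $\cD_i$ contains the join ${\cal L}_i$ of $\cK$ with the simplex $\{a_j\mid j\neq i\}$.

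Let $I$ be a nonempty subset of $\{1,\dots,r\}$. If some $j$ is not in $I$, then both $\bigcap_{i\in I}{\cal L}_i$ and $\bigcap_{i\in I}\cD_i$ are cones with apex $a_j$. Otherwise both equal $\cK$. By the Mayer-Vietoris sequence, the inclusion $\bigcup{\cal L}_i\subset\cD$ is an isomorphism on homology. Finally, $\bigcup{\cal L}_i$ is the join of $\cK$ with the boundary of the simplex $\{a_1,\dots,a_r\}$. This is the $(r-1)$-fold suspension of $\cK$, and $J$ is the suspension isomorphism up to sign.
\end{pf}

Applying both propositions to $A_0$ and $B_0$, we obtain:

\begin{theo}\label{duality}
The formula $z^\vee=J^{-1}\delta Jz$ defines an isomorphism
\[ H_{d-1}(\cK_M)\rightarrow H_{d-1}(\cK_N) \]
between the groups of partitioned multi-fans in $M$ and in $N$, and $z^{\vee\vee}=z$.
\end{theo}

We also regard $Jz$ as a reflexive cycle. It has the filling $z*[a_1,\dots,a_r]$, and $\delta Jz=Jz^\vee$.

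The dual of a fan can be found by a finite computation. For a maximal cone $\sigma$ of $\Sigma$, let $u_{\sigma,i}\in N$ be the linear function equal to $-\varphi_i$ on $\sigma$.

\begin{coro}\label{vertices}
Let $A'$ consist of the $a_i$ and the $\bar e$, $e\in E$. Let $B'$ consist of the $b_i$ and the $u_{\sigma,i}+b_i$. Then $[\Sigma]^\vee$ is represented by a cycle of the finite complex $\cK(B',A')$. Its generators of colour $i$ are among the nonzero vectors $u_{\sigma,i}$.
\end{coro}

\begin{pf}
A triangulation without new vertices represents $[\Sigma]$ in $\cK(A',B')$. The maps $J$ and $\delta$ commute with enlarging $A'$ and $B'$, and no $b_i$ is a vertex of $\cK(B',A')$.
\end{pf}

\section{A self-dual sign function}

All properties of the duality will follow from one function which it preserves. Functions of this kind are familiar from Shintani cocycles \cite{CDG} and indefinite theta series \cite{Zw}.

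Let $\cT(\Mb)$ be the Tits building, that is, the poset of nonzero proper subspaces of $\Mb_\Q$. Put $\St(\Mb)=H_{\ell-2}(\cT(\Mb))$. The monotone map $S\mapsto\Span S$ sends each reflexive cycle $c$ to a class $\st(c)\in\St(\Mb)$.

For nonzero vectors $v=(v_1,\dots,v_\ell)$, the map $I\mapsto\Span(v_j\mid j\in I)$ sends the boundary of the standard $(\ell-1)$-simplex to a class $\ap{v}\in\St(\Mb)$. If $v$ is not a basis, the map extends over the simplex, so $\ap{v}=0$. For any filling of $c$ we have
\[ \st(c)=\sum n_v\ap{v}. \]

\begin{prop}\label{polar}
There is an isomorphism $\pi:\St(\Mb)\rightarrow\St(\Nb)$ such that $\pi\ap{v}=\ap{v^*}$ for every basis $v$ with dual basis $v^*$, and $\pi\st(c)=\st(\delta c)$ for every reflexive cycle $c$.
\end{prop}

\begin{pf}
The map $W\mapsto W^\perp$ is an isomorphism of the order complexes. Let $\pi$ be the induced map multiplied by $(-1)^{\ell-1}$. The annihilator of $\Span(v_j\mid j\in I)$ is $\Span(v_j^*\mid j\notin I)$. Taking complements is the antipodal map of the subdivided boundary of the simplex, and it has degree $(-1)^{\ell-1}$. This gives the first formula.

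For a chain $(S_0,T_0)<\dots<(S_k,T_k)$ in $\cP(A,B)$ we have
\[ \Span T_0\subset\dots\subset\Span T_k\subset S_k^\perp\subset\dots\subset S_0^\perp . \]
So the simplicial maps $(S,T)\mapsto\Span T$ and $(S,T)\mapsto S^\perp$ to $\cT(\Nb)$ are contiguous, and hence homotopic. This gives the second formula.
\end{pf}

A real vector is {\em generic} if it lies in no rational linear hyperplane. It is {\em very generic} if all its lattice translates are generic. Very generic vectors are dense. Let $x\in\Mb_\R$ and $y\in\Nb_\R$ be generic. For a basis $v$ of $\Mb_\Q$ write $x_j=\langle x,v_j^*\rangle$ and $y_j=\langle v_j,y\rangle$, and put
\[ \kappa(v;x,y)=\sgn\det(v)\prod_{j=1}^\ell\frac{\sgn x_j+\sgn y_j}{2}. \]
Clearly $\kappa(v;x,y)=\kappa(v^*;y,x)$. From now on, sums over a filling or over (\ref{cycle}) omit the degenerate terms.

\begin{prop}\label{winding}
For generic $x$ and $y$ there is a homomorphism $\St(\Mb)\rightarrow\Z$ which sends $\ap{v}$ to $\kappa(v;x,y)$ for every basis $v$.
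\end{prop}

\begin{pf}
If $\kappa(v;x,y)\neq0$, then $\langle x,y\rangle=\sum x_jy_j>0$. So for $\langle x,y\rangle\leq0$ we take the zero map. Otherwise rescale $x$ into the affine hyperplane $H=\{\langle\,\cdot\,,y\rangle=1\}$. For each $W\in\cT(\Mb)$, the affine space $W_\R\cap H$ is nonempty and does not contain $x$. Choose a point in each of these spaces and extend linearly over chains. We get a map $\cT(\Mb)\rightarrow H\setminus\{x\}$. Our homomorphism is the winding number around $x$.

Replacing $v_j$ by $v_j/y_j$ changes neither $\ap{v}$ nor $\kappa(v;x,y)$, since for $y_j<0$ both the determinant and the $j$-th factor change sign. So we may assume that all $v_j$ lie in $H$. A straight-line homotopy inside the spaces $W_\R\cap H$ moves the image of $\ap{v}$ to the boundary of $\Conv(v)$. With the orientation of $H$ induced from $\Mb$, the winding number is $\sgn\det(v)$ if all $x_j$ are positive, and $0$ otherwise. This is $\kappa(v;x,y)$.
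\end{pf}

The two propositions together give:

\begin{coro}\label{key}
The function $\kappa(c;x,y)=\sum n_v\,\kappa(v;x,y)$ depends only on $\st(c)$, and
\[ \kappa(c;x,y)=\kappa(\delta c;y,x). \]
\end{coro}

If $y$ is close to $b$, then all $y_j$ are positive, and $\kappa(c;x,y)$ equals the {\em multiplicity}
\[ \mu_c(x)=\sum_{v:\ x\in{\rm cone}(v)}n_v\sgn\det(v). \]
So $\mu_c$ does not depend on the filling. We write $\mu_z$ for $\mu_{Jz}$. If $x=(p,t)$ is close to $a$, then $\mu_z(x)$ is the signed number of cones of $z$ containing $p$. This number does not depend on $p$, since $z$ is a cycle. We call it the {\em degree} of $z$. A fan has degree one. Taking $(x,y)$ close to $(a,b)$ in Corollary \ref{key}, we get:

\begin{coro}\label{degree}
Dual partitioned multi-fans have the same degree.
\end{coro}

\begin{rem}\label{epigraph}
{\rm For a Cartier partition of a fan, the cones of the filling $[\Sigma]*[a_1,\dots,a_r]$ are positively oriented and triangulate the cone
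\[ C=\{(p,t)\in M_\R\oplus\R^r\mid t_i\geq\varphi_i(p),\ i=1,\dots,r\}. \]
So $\mu_{[\Sigma]}$ is the indicator function of $C$. This cone need not be convex.}
\end{rem}

\begin{prop}\label{nef}
Let $(\Delta;E_1,\dots,E_r)$ and $(\nabla;E_1',\dots,E_r')$ be dual nef-partitions in the sense of \cite{Bo}. Then $[\Sigma[\Delta]]^\vee=[\Sigma[\nabla]]$.
\end{prop}

\begin{pf}
Recall from \cite{Bo} that $\varphi_i(p)=-\min_{u\in\nabla_i}\langle p,u\rangle$ for a lattice polytope $\nabla_i$ containing $0$, and that $E_i'$ is the set of its nonzero vertices. Take $A'$ and $B'$ as in Corollary \ref{vertices}. The cone $C$ is now convex and generated by $A'$. Its dual cone is generated by $B'$, so it is the corresponding cone for the dual nef-partition.

A subset of $A'$ is thus a simplex of $\cD(A',B')$ exactly when it lies in a facet of $\Conv(A')$. Comparing the two covers indexed by the facets, we see that the linear map from $\cD(A',B')$ to the boundary of $\Conv(A')$ is a homotopy equivalence. By Remark \ref{epigraph}, $J[\Sigma[\Delta]]$ generates $H_{\ell-2}(\cD(A',B'))\cong\Z$. The same holds for $\nabla$. So the statement is true up to sign, and Corollary \ref{degree} fixes the sign.
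\end{pf}

\begin{exam}
{\rm Take the Hirzebruch surface with rays $(1,0)$, $(0,1)$, $(-1,m)$, $(0,-1)$, where $m\geq1$. Let $E_1=\{(0,1)\}$, and let $E_2$ consist of the other three rays. Then $D_1$ is the negative section, so it is not nef. Listing the orthogonal pairs shows that $\cK(B',A')$ is the hexagon
\[ (-1,0)_2,\quad(0,-1)_1,\quad(-m,-1)_1,\quad(1,0)_2,\quad(m+1,1)_2,\quad(-1,1)_2, \]
where subscripts are colours. This cycle has degree one, so it is the dual. The determinants of its cones are $1,-m,1,1,m+2,1$. The second cone is traversed backwards.}
\end{exam}

\section{The equations of the mirror}

\begin{dfn}
{\rm Let $z$ be a cycle as in (\ref{cycle}), and let $t\in\Z^r_{\geq0}$. For each nondegenerate cone $\sigma$, let $R_\sigma$ be the rational function obtained by summing $\zeta^u$ over all $u\in N$ with $\langle\bar e_j,(u,t)\rangle\geq0$ for $j=1,\dots,d$. Put
\[ \chi(z,t)=\sum_\sigma n_\sigma\sgn\det(e_1,\dots,e_d)\,R_\sigma . \]}
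\end{dfn}

For a fan, this is the fixed point formula \cite{Br} for the equivariant Euler characteristic of ${\cal O}(t_1D_1+\dots+t_rD_r)$.

\begin{prop}\label{index}
For every very generic $\beta\in\Nb_\R$ close enough to $b/2$,
\[ \chi(z,t)=\sum_{u\in N}\mu_{z^\vee}\bigl((u,t)+\beta\bigr)\,\zeta^u . \]
In particular, $\chi(z,t)$ is a Laurent polynomial depending only on the class of $z$.
\end{prop}

\begin{pf}
Take a generic $x=(\rho,s)$ close to $a$. For a cone $\sigma$ write $\rho=\sum\rho_je_j$ and $k_j=\langle\bar e_j,(u,t)\rangle\in\Z$. The generating function of a rational polyhedron containing a line is zero \cite{La}. So in $R_\sigma$ we may replace the condition $k_j\geq0$ by $k_j<0$, at the cost of a sign. We do this for all $j$ with $\rho_j<0$. The resulting series converge absolutely for $|\zeta^u|=\exp(-\langle\rho,u\rangle)$, for all $\sigma$ at once.

Put $y=(u,t)+\beta$ and $v=(\bar e_1,\dots,\bar e_d,a_1,\dots,a_r)$. For $j\leq d$ we have $x_j=\rho_j$, and $y_j>0$ exactly when $k_j\geq0$. For $j>d$ both $x_j$ and $y_j$ are positive. Hence the coefficient of $\zeta^u$ in $\chi(z,t)$ is $\kappa(Jz;x,y)$. By Corollary \ref{key} it equals $\kappa(Jz^\vee;y,x)$, and this is $\mu_{z^\vee}(y)$ because $x$ is close to $a$. The sum is finite, since a cone generated by vectors of degree one has bounded slices of fixed degree.
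\end{pf}

\begin{theo}\label{monomials}
For every Cartier partition of a complete fan $\Sigma$ and every $t\in\Z^r_{\geq0}$,
\[ \chi([\Sigma]^\vee,t)=\sum_{p\in M:\ \varphi_1(p)\leq t_1,\dots,\varphi_r(p)\leq t_r}\zeta^p . \]
If $\Sigma$ is smooth and $t$ is the $i$-th unit vector, this equals $1+\sum_{e\in E_i}\zeta^e$.
\end{theo}

\begin{pf}
Apply Proposition \ref{index} to $[\Sigma]^\vee$, with a very generic $\alpha$ close to $a/2$. By Remark \ref{epigraph}, the coefficient of $\zeta^p$ is $1$ if $(p,t)+\alpha\in C$, and $0$ otherwise. The functions $\varphi_i$ are integral and Lipschitz, so this condition means that $\varphi_i(p)\leq t_i$ for all $i$. If $\Sigma$ is smooth, every $p$ is a nonnegative integral combination of the generators of a cone, and the last claim follows.
\end{pf}

For a nef-partition, Theorem \ref{monomials} expresses Borisov's relations between the polytopes of the two sides. Conversely, it determines the dual as far as our invariants can see.

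\begin{prop}\label{unique}
Let $z'$ be a partitioned multi-fan in $N$ such that $\chi(z',t)=\chi([\Sigma]^\vee,t)$ for all $t\in\Z^r_{\geq0}$. Then $\st(Jz')=\st(J[\Sigma]^\vee)$.
\end{prop}

\begin{pf}
Put $z=(z')^\vee-[\Sigma]$. By Proposition \ref{index}, $\mu_z$ vanishes on $\alpha+(M\times\Z^r_{\geq0})$. It is supported where all $t_i\geq0$, and it is constant on the chambers of a finite arrangement of linear hyperplanes. Hence $\mu_z=0$. By Proposition \ref{polar}, it remains to show that a sum $\sum n_v[v]$ of bases of degree one with zero multiplicity has $\sum n_v\ap{v}=0$.

We use induction on the dimension, the case of dimension one being clear. The class $\ap{v}$ is the alternating sum of the complete flags obtained by ordering $v$. Fix a rational hyperplane $W$, and let $c_W$ be the part of $\partial\sum n_v[v]$ formed by the faces which span $W$. Up to sign, the multiplicity of $c_W$ in $W$ is the jump of the original multiplicity across $W$, so it is zero. The flags ending in $W$ form, up to sign, the class of $c_W$ in $\St(W)$. By induction they cancel.
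\end{pf}

\section{The elliptic genus}

Fix $\tau$ in the upper half-plane. Let $\theta(s)$ be the odd Jacobi theta function, with simple zeros on $\Z+\Z\tau$, and write $\ex(s)=\exp(2\pi{\rm i}s)$. Let $w\notin\Z+\Z\tau$. The elliptic genus of a closed stably complex manifold $X$ is the genus $\Ell(X;w)$ associated with the power series $Q(s)=s\,\theta(s-w)/\theta(s)$. It specializes to the $\chi_y$-genus and to the Euler number \cite{BL1}.

\begin{dfn}
{\rm Let $\sum n_v[v]$ be a filling of a reflexive cycle $c$, and put $G_v=\Mb/\sum\Z v_j$. For $\xi\in\Mb_\C$ put
\[ {\cal E}(c;\xi,w)=\sum_v\frac{n_v\sgn\det(v)}{|G_v|}\sum_{g,h\in G_v}\ \prod_{j=1}^\ell\ex(-g_jw)\,\frac{\theta(\xi_j+h_j+g_j\tau-w)}{\theta(\xi_j+h_j+g_j\tau)}. \]
Here $\xi_j,g_j,h_j$ are coordinates in the basis $v$. The terms do not depend on the representatives of $g$ and $h$. The {\em elliptic genus} $\Ell(c;w)$ is the limit of ${\cal E}(c;\xi,w)$ as $\xi\rightarrow wa$. For a partitioned multi-fan we put $\Ell(z;w)=\Ell(Jz;w)$.}
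\end{dfn}

Individual terms may have poles at $\xi=wa$, so the existence of the limit is part of the next theorem. The proof uses Kronecker's function. Related cocycles built from elliptic functions appear in \cite{BCG}, and double lattice sums for the elliptic genus appear in \cite{BL1}.

\begin{theo}\label{elliptic}
For every reflexive cycle $c$, the limit $\Ell(c;w)$ exists and depends only on $\st(c)$. Moreover,
\[ \Ell(\delta c;w)=(-1)^n\Ell(c;w). \]
In particular, $\Ell(z^\vee;w)=(-1)^n\Ell(z;w)$ for every partitioned multi-fan $z$.
\end{theo}

\begin{pf}
Put
\[ \Phi(s,t)=-\frac{\theta'(0)\,\theta(s+t)}{2\pi{\rm i}\,\theta(s)\,\theta(t)}. \]
Suppose that $\alpha={\rm Im}\,s/{\rm Im}\,\tau$ and $\beta={\rm Im}\,t/{\rm Im}\,\tau$ are not integers. Then we have the absolutely convergent expansion
\begin{equation}\label{kron}
\Phi(s,t)=\sum_{k,l\in\Z}\frac{\sgn(k+\alpha)+\sgn(l+\beta)}{2}\ \ex(kl\tau+ls+kt).
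\end{equation}
For $0<\alpha,\beta<1$ this is Kronecker's identity \cite[\S3]{Za}. The general case follows, because $s\mapsto s+\tau$ multiplies both sides by $\ex(-t)$, and symmetrically for $t$.

For $\xi\in\Mb_\C$ and $\eta\in\Nb_\C$ write $\eta_j=\langle v_j,\eta\rangle$. Consider the meromorphic function
\begin{equation}\label{Theta}
\Theta(c;\xi,\eta)=\sum_v\frac{n_v\sgn\det(v)}{|G_v|}\sum_{g,h\in G_v}\ \prod_{j=1}^\ell\ex(g_j\eta_j)\,\Phi(\xi_j+h_j+g_j\tau,\eta_j).
\end{equation}
Assume that the vectors $\alpha={\rm Im}\,\xi/{\rm Im}\,\tau$ and $\beta={\rm Im}\,\eta/{\rm Im}\,\tau$ are very generic. Expand the $j$-th factor by (\ref{kron}), with indices $k_j$ and $l_j$, and put
\[ m=g+\sum k_jv_j,\qquad m'=\sum l_jv_j^* . \]
Then $m$ runs once over $\Mb$. The element $h$ enters only through the factor $\ex(\langle h,m'\rangle)$, whose average over $G_v$ is $1$ for $m'\in\Nb$ and $0$ otherwise. The signs multiply to $\kappa(v;m+\alpha,m'+\beta)$. Therefore
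\[ \Theta(c;\xi,\eta)=\sum_{m\in\Mb,\ m'\in\Nb}\kappa(c;m+\alpha,m'+\beta)\ \ex\bigl(\langle m,m'\rangle\tau+\langle\xi,m'\rangle+\langle m,\eta\rangle\bigr). \]
This holds on a dense set. By Corollary \ref{key}, the function $\Theta(c;\xi,\eta)$ depends only on $\st(c)$, and
\begin{equation}\label{sym}
\Theta(c;\xi,\eta)=\Theta(\delta c;\eta,\xi).
\end{equation}

We claim that this function is holomorphic at the point $(\xi,\eta)=(wa,-wb)$. The poles of the terms of (\ref{Theta}) form a locally finite union of affine hyperplanes. Each of them is defined by an equation in $\xi$ alone or in $\eta$ alone. Every $v_j$ has degree one, so at our point $\eta_j=-w$ and $\theta(\eta_j)\neq0$. Hence every component of the polar divisor through the point is defined by an equation in $\xi$ alone. By the same argument for the right side of (\ref{sym}), every such component is defined by an equation in $\eta$ alone. So there is no such component, and the claim follows.

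Put $\gamma(w)=\theta'(0)/(2\pi{\rm i}\,\theta(w))$. Then $\Phi(s,-w)=\gamma(w)\,\theta(s-w)/\theta(s)$, so
\[ \Theta(c;\xi,-wb)=\gamma(w)^\ell\,{\cal E}(c;\xi,w),\qquad \Theta(\delta c;\eta,wa)=\gamma(-w)^\ell\,{\cal E}(\delta c;\eta,-w). \]
Thus the limits exist and depend only on $\st(c)$. Evaluating (\ref{sym}) at $(wa,-wb)$ gives
\[ \gamma(w)^\ell\,\Ell(c;w)=\gamma(-w)^\ell\,\Ell(\delta c;-w). \]
The substitution $(g,h)\mapsto(-g,-h)$ shows that ${\cal E}(c;-\xi,-w)={\cal E}(c;\xi,w)$. So the elliptic genus of any reflexive cycle is even in $w$. Since $\gamma$ is odd and $\ell\equiv n\pmod 2$, the theorem follows.
\end{pf}

It remains to compare $\Ell(c;w)$ with geometry. Here we need not even assume that the divisors come from a partition. Let ${\bf P}_\Sigma$ be a smooth complete toric variety, and let $D_1,\dots,D_r$ be any divisor classes with sum $-K$. Let $X$ be the transverse zero set of a $C^\infty$ section of $\bigoplus{\cal O}(D_i)$. It is a stably complex manifold with $c_1=0$. A smooth complete intersection in these classes, ordinary or generalized in the sense of \cite{AAGGL}, has the same Chern numbers as $X$.

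Choose invariant representatives $D_i=\sum_e\varphi_i(e)D_e$ whose sum is the toric boundary, and extend the $\varphi_i$ linearly over the cones. Formula (\ref{lift}) now defines vectors $\bar e\in A$. Put
\[ c_X=\partial\sum_\sigma[\bar e_1,\dots,\bar e_d,a_1,\dots,a_r], \]
where $\sigma$ runs over the positively oriented maximal cones. Each simplex of $c_X$ omits some $a_i$, and is then orthogonal to $u_{\sigma,i}+b_i$. So $c_X$ is a reflexive cycle. For a partition it is $J[\Sigma]$.

\begin{prop}\label{geom}
$\Ell(c_X;w)=\Ell(X;w)$.
\end{prop}

\begin{pf}
All the groups $G_v$ are trivial. Put $\xi=wa+s$ with $s\in M_\C$. For a cone $\sigma$ write $s=\sum s_je_j$ and $\lambda_i=\sum_j\varphi_i(e_j)s_j$. The coordinates of $\xi$ are $s_1,\dots,s_d,w-\lambda_1,\dots,w-\lambda_r$. Hence
\[ {\cal E}(c_X;\xi,w)=\sum_\sigma\frac1{s_1\cdots s_d}\prod_{j=1}^dQ(s_j)\prod_{i=1}^r\frac{\lambda_i}{Q(\lambda_i)}. \]
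At the fixed point corresponding to $\sigma$, the $s_j$ are the tangent weights and $\lambda_i$ is the weight of ${\cal O}(D_i)$. By the localization formula in equivariant cohomology, the limit at $s=0$ is
\[ \int_{{\bf P}_\Sigma}Q(T{\bf P}_\Sigma)\prod_{i=1}^r\frac{D_i}{Q(D_i)} . \]
By adjunction this is $\Ell(X;w)$.
\end{pf}

\begin{rem}
{\rm The same substitution explains $\Ell(z;w)$ for any partitioned multi-fan. By the Cartier condition, the last $r$ coordinates of $g$ and $h$ are integers, and $G_v\cong M/\sum\Z e_j$. So ${\cal E}$ is the fixed point formula for the orbifold elliptic genus \cite{BL2,HM2}, with the adjunction factors $\lambda_i/Q(\lambda_i)$ inserted.}
\end{rem}

Combining Theorems \ref{monomials} and \ref{elliptic} with Propositions \ref{unique} and \ref{geom}, we obtain a statement which does not refer to our construction.

\begin{coro}
Let $E=E_1\cup\dots\cup E_r$ be any partition of the rays of a smooth complete fan, and let $X$ be as above. There is a partitioned multi-fan $z'$ in $N$ such that, for all $t\in\Z^r_{\geq0}$,
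\[ \chi(z',t)=\sum_{p\in M:\ \varphi_1(p)\leq t_1,\dots,\varphi_r(p)\leq t_r}\zeta^p . \]
Every such $z'$ satisfies $\Ell(z';w)=(-1)^n\Ell(X;w)$.
\end{coro}

So the involution, the monomials of the mirror equations and the symmetry of elliptic genera all survive without the nef condition. Our invariants are additive in the cycle, and the method does not separate the Hodge numbers.

\begin{ques}
Suppose that $X$ is a projective Calabi-Yau manifold given by a partition which is not nef. Can one attach Hodge numbers to a suitable cycle representing $[\Sigma]^\vee$, so that they refine its $\chi_y$-genus and are mirror to those of $X$?
\end{ques}

\end{document}
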